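# A short proof of the phase diagram of the decimation process in random k-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan and Pachon-Pinzon showed that the decimation process on random $k$-SAT passes through a symmetric, a shattered, a condensed and a forced phase, and that Belief Propagation (BP) computes the wrong marginals in the condensed phase. We give a short proof of these results, including the analysis of BP. Apart from textbook inequalities, its only input is that the random formula is satisfiable. One diameter bound in the original statement is missing a factor $k\theta$. We show that it is false as printed and prove a stronger form of the corrected bound.

## 1. Introduction

### Definitions

Let $\Phi$ be a uniformly random set of $m=\lceil \rho 2^k n/k\rceil$ of the $2^k\binom nk$ clauses of length $k$ on $x_1,\dots,x_n$, conditioned on being satisfiable. The *decimation process* assigns $x_1,x_2,\dots$ in turn, each according to its exact marginal in the current formula.

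By the chain rule, the formula $\Phi_t$ after $t$ steps can be generated as follows. Draw a uniform solution $\sigma$ of $\Phi$, substitute its first $t$ values, and delete satisfied clauses and false literals. Write
$$V_t=\{x_{t+1},\dots,x_n\},\qquad N=n-t=\theta n,\qquad \kappa=k\theta .$$
Let $S_t\subseteq\{0,1\}^{V_t}$ be the set of solutions of $\Phi_t$, and let $M_x$ be the fraction of them in which $x=1$. "Almost all" means a $1-o(1)$ fraction. All distances are Hamming distances.

- A variable is *loose* in a solution if its value differs in some solution at distance at most $\ln n$.
- It is *$d$-rigid* in a solution if its value differs only in solutions at distance at least $d$.
- It is *forced* if it occurs in a unit clause of $\Phi_t$.
- $S_t$ is *$(\alpha,\beta)$-shattered* if it has a partition into sets of size at most $e^{-\alpha N}|S_t|$ at mutual distance at least $\beta N$.

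The BP estimate of $M_x$ after $\omega$ iterations is denoted by $\mu_x(\Phi_t,\omega)$ and defined in Section 6. Put
$$\kappa_-=(1-\rho^{-2})\frac{\rho}{\ln2},\qquad \kappa_+=(1+2\rho^{-2})\frac{\rho}{\ln 2}.$$

**Theorem.** There is an absolute constant $\rho_0$ with the following property. Fix $k,\rho$ with $\rho_0\le\rho\le k\ln2-2\ln k$, and let $t=t(n)$. Then the following hold with high probability (w.h.p.) as $n\to\infty$.

**(a)** If $\kappa\ge e^{\rho+10}\ln\rho$, then in almost all solutions at least $0.99N$ variables are loose.

**(b)** If $\kappa\ge\kappa_+$, then the average distance between two solutions is at least $0.49N$, and at least $0.97N$ variables have $M_x\in[0.01,0.99]$.

**(c)** Let $\alpha=k2^{-k-1}$ and $\beta=e^{2-\rho}/\rho^2$. If $\kappa_+\le\kappa\le e^{\rho-2}/\rho$, then $S_t$ is $(\alpha,\beta)$-shattered, and in almost all solutions at least $0.99N$ variables are $\beta N$-rigid.

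**(d)** If $1/n\ll\kappa\le\kappa_-$, then all but at most $e^{2-\rho}N$ variables are constant on $S_t$.

**(e)** If $1/n\ll\kappa\le\ln\rho-10$, then at least $0.99N$ variables are forced.

**(f)** If $\kappa\ge100\ln\rho$, then for every $\omega\ge0$ at least $0.99N$ variables have $\mu_x(\Phi_t,\omega)\in[0.49,0.51]$.

### Relation to the original statements

Theorem numbers, and the correction below, refer to the arXiv version of [CP]. Its Theorem 2.2 follows from (a) and (b), Theorem 2.3 from (b) and (c), Theorem 2.5(1) from (e), and Theorem 2.7 from (f). A variable that is constant on $S_t$ is $d$-rigid for every $d$ and has marginal exactly $0$ or $1$. So (d) strengthens parts 1, 3 and 4 of Theorem 2.4.

Corollary 2.8 of [CP] refutes the hypothesis that BP approximates the marginals throughout the process. To deduce it, take $\kappa\to\rho$. By (d), (f) and the symmetry of $V_t$, for any $\omega=\omega(n)$ the BP estimate for $x_{t+1}$ errs by at least $0.49$ with probability at least $0.98-o(1)$.

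**A correction.** The remaining assertions, Theorems 2.4(2) and 2.5(2), bound the diameter of $S_t$ by $e^{2-\rho}n/k$. This is false whenever $\kappa\ge30$, as we show in Section 5. Part (d) gives the bound $e^{2-\rho}\theta n$, which is optimal up to a constant factor for these $\kappa$. It implies the version stated in the appendix of [CP], namely the bound $e^{2-\rho}n$ of Theorem B.2(2).

### Previous work and what is new

The phase diagram was predicted in [RS] and proved in [CP], building on Achlioptas and Coja-Oghlan [AC]. For the undecimated formula, sharper looseness, rigidity and shattering thresholds were recently obtained in [WYYZ] using forcing trees and cores. For the decimation process I know of no proof other than that of [CP]. The proof here simplifies it in four places.

1. **Belief Propagation.** In [CP] this part rests on the main technical results of [C]: five quasirandomness conditions, including a cut-norm bound for a linearised BP operator, and a theorem tracing BP on quasirandom formulas. We use none of these. We enclose the messages in intervals and take one union bound over all choices of intervals.
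2. **Rigidity, shattering and condensation.** All three follow from one gap in the sizes of a union-closed family. This replaces the construction of self-contained sets, two expansion lemmas and a double count.
3. **Planting.** The solution-counting and transfer theorems imported by [CP] are replaced by a short deduction from satisfiability.
4. **Calculus.** One inequality, at $\kappa=\rho/\ln2$, replaces three separate analyses.

Several ideas are borrowed. The comparison with a planted model is from [AC], and counting solutions by distance goes back to [MMZ, AR]. Flippable sets and gaps in their sizes appear in Molloy and Restrepo [MR], who work inside a core; we need no core. The arguments for (a) and (e), and the reduction for $\kappa<1$, follow [CP]. Bounding the number of biased variables by induction is the plan of [C]. The last step of our induction is the unique-neighbour argument for expander codes [SS, BM].

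We use the following result, which [CP] also uses to ensure that the process is defined.

**Satisfiability** (Achlioptas and Peres [AP, Theorem 2]). For all sufficiently large $k$, a uniformly random $k$-CNF with $\lceil(2^k\ln2-k)n\rceil$ clauses is satisfiable w.h.p.

**Conventions.** Numerical inequalities are asserted for $\rho_0$ sufficiently large; note that $k>\rho$. Terms $o(\cdot)$ refer to $n\to\infty$ with $k,\rho$ fixed, and are uniform in everything else. Conditioning on satisfiability increases probabilities by a factor of at most $1+o(1)$, and we ignore it. We use Bernstein's inequality in the following form: if $X$ is a sum of independent variables with values in $[0,\xi]$, then
$$\Pr(|X-\mathbb EX|\ge v)\le2\exp\Big(-\frac{v^2}{2\xi(\mathbb EX+v)}\Big).\tag{1}$$

## 2. Planting

Put $\Delta=k2^{-k}n$. The upper bound on $\rho$ says exactly that
$$\Delta\le e^{-\rho}N/\kappa .\tag{2}$$
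Let $K=2^k\binom nk$ and $p=m/K$. Then $p\binom nk=m2^{-k}=\rho N/\kappa+O(1)$ and $p\binom n{k-1}=\rho+o(1)$.

In the *planted model*, $\sigma$ is the all-true assignment, and each clause with a positive literal is present independently with probability $p$. We form $\Phi_t$ as before, and also write $\sigma$ for its restriction to $V_t$.

We consider properties of $(\Phi_t,\sigma)$ that are invariant under negating a variable in both the formula and the assignment. Call such a property *rare* if its planted probability is at most $e^{-2\Delta+o(n)}$. A union of polynomially many uniformly rare properties is rare.

**Lemma 1.** Let $\Sigma=\ln2-\rho/\kappa$. In the decimation process:

(i) w.h.p. $|S_t|\ge e^{N\Sigma-\Delta-o(n)}$;

(ii) if $B$ is rare, then w.h.p. at most $e^{-\Delta/2}|S_t|$ solutions in $S_t$ have property $B$.

*Proof.* Let $Z$ be the number of solutions of $\Phi$, and put $Z_0=2^{n-1}e^{-m2^{-k}-\Delta}$. Add new random clauses to $\Phi$ until there are $m'=\lceil(2^k\ln2-k)n\rceil$. A given solution survives with probability at most
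$$(1-2^{-k})^{m'-m}\le 1/(2Z_0).$$
So if $Z<Z_0$, the enlarged formula is unsatisfiable with probability at least $1/2$. Since it is satisfiable w.h.p., we have $Z\ge Z_0$ w.h.p.

The assignments of $x_1,\dots,x_t$ with fewer than $2^{-t}Z/n$ satisfying extensions account for at most $Z/n$ solutions. Hence w.h.p. $|S_t|\ge2^{-t}Z_0/n$, which is (i).

For (ii), symmetry gives
$$\Pr(B,\ Z\ge Z_0)\le \frac{2^n}{Z_0}\Pr(\text{the all-true assignment satisfies $\Phi$ and has property $B$}).$$
Suppose instead that each of the $K$ clauses is included independently with probability $p$. The most likely number of clauses is $m$, so this number has probability at least $1/(K+1)$. The all-true assignment is a solution with probability $(1-p)^{\binom nk}\le e^{-m2^{-k}}$, and conditioning on this gives the planted model. Therefore
$$\Pr(B,\ Z\ge Z_0)\le2(K+1)e^{\Delta}\Pr\nolimits_{\rm planted}(B)\le e^{-\Delta+o(n)}.$$
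Given $\Phi$ and the first $t$ values, $\sigma$ is uniform in $S_t$. Markov's inequality now yields (ii). ∎

Until the end of Section 4 we assume $\kappa\ge1$. By (2), a planted probability of at most $e^{-2e^{-\rho}N+o(n)}$ is then rare.

## 3. Two first moment estimates

### Flippable sets

A variable *supports* a clause if it provides the only literal of that clause that is true under $\sigma$. Say that $D\subseteq V_t$ *frees* $x\in V_t$ if every clause supported by $x$ contains a variable of $D\setminus\{x\}$.

In the planted model, a clause supported by $x$ consists of $x$ and $k-1$ negative literals. Different variables support different clauses. Thus, for fixed $D$,
$$\Pr(D\text{ frees }x)=\exp\big(-\rho(1-|D|/n)^{k-1}\big)+o(1),\quad\text{independently for }x\in V_t.\tag{3}$$

Call $D$ *flippable* if it frees each of its elements. Two facts are immediate:

- the set on which another solution differs from $\sigma$ is flippable;
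- a union of flippable sets is flippable.

Say that $\sigma$ has a *$(\gamma,\eta)$-gap* if no flippable set has size in $[\gamma N,(\gamma+\eta)N]$. In that case
$$\text{the union $U$ of all flippable sets of size at most $\eta N$ satisfies } |U|<\gamma N.\tag{4}$$
Indeed, add these sets one at a time. The partial unions are flippable, and their size cannot jump over the gap.

**Lemma 2.** It is rare for $\sigma$ to have no $(\gamma,\eta)$-gap in each of the following cases:

(i) $\rho\le\kappa\le e^{\rho-2}/\rho$, with $\gamma=e^{2-\rho}$ and $\eta=\gamma/\rho^2$;

(ii) $1\le\kappa\le2\rho$, with $\gamma=\eta=7e^{-\rho}$.

*Proof.* Let $\gamma\le\delta\le\gamma+\eta$. In both cases $\theta\delta\le1/k$, so $(1-\theta\delta)^{k-1}\ge e^{-\kappa\delta}$. By (3), the expected number of flippable sets of size $\delta N$ is at most
$$\exp\big(\delta Nf(\delta)+o(n)\big),\qquad f(\delta)=1-\ln\delta-\rho e^{-\kappa\delta}.$$

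In case (i), $\kappa\delta\le\rho^{-1}+\rho^{-3}$, so $\rho e^{-\kappa\delta}\ge\rho-1+\frac1{2\rho}-O(\rho^{-2})$. Also $1-\ln\delta\le\rho-1$. Hence $f(\delta)\le-1/(3\rho)$.

In case (ii), $f(\delta)\le1-\ln7+\rho\kappa\delta\le-1/2$.

In both cases $\delta Nf(\delta)\le-2\Delta$ by (2). Now sum over the possible sizes. ∎

### Distances

**Lemma 3.** (i) If $1\le\kappa\le\kappa_-$, it is rare that some solution has distance at least $7e^{-\rho}N$ from $\sigma$.

(ii) If $\kappa\ge\kappa_+$, it is rare that more than $e^{N\Sigma-2\Delta}$ solutions lie within distance $0.495N$ of $\sigma$.

*Proof.* An assignment at distance $\delta N$ from $\sigma$ violates $\binom nk-\binom{n-\delta N}k\ge(1-e^{-\kappa\delta})\binom nk$ of the clauses that may be present. So the expected number of solutions at this distance is at most $e^{N\psi_\kappa(\delta)}$, where
$$\psi_\kappa(\delta)=h(\delta)-\frac\rho\kappa(1-e^{-\kappa\delta}),\qquad h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta).$$
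We claim that, for $\kappa_*=\rho/\ln2$,
$$\psi_{\kappa_*}(\delta)\le-3e^{-\rho}\qquad(7e^{-\rho}\le\delta\le0.495).\tag{5}$$
Write $\psi_{\kappa_*}=h-g$ with $g(\delta)=(1-e^{-\kappa_*\delta})\ln2$, and recall that $h(\delta)\le\delta(1-\ln\delta)$.

- If $\delta\le\rho^{-3}$, then $g\ge\delta(\rho-1/\rho)$ and $h\le\delta(\rho+1-\ln7)$. So $h-g\le-\delta/2$.
- If $\rho^{-3}\le\delta\le\rho^{-1/2}$, then $g\ge\delta\sqrt\rho/2$ by concavity, and $h\le\delta(1+3\ln\rho)$. Again $h-g\le-\delta/2$.
- If $\delta\ge\rho^{-1/2}$, then $g\ge(1-e^{-\sqrt\rho})\ln2$, while $h\le h(0.495)<\ln2$.

This proves (5).

(i) The function $\psi_\kappa$ increases with $\kappa$, so (5) covers $\delta\le0.495$. For larger $\delta$,
$$\psi_\kappa(\delta)\le\psi_{\kappa_-}(\delta)\le\Big(1-\frac{1-e^{-\rho/2}}{1-\rho^{-2}}\Big)\ln2\le-3e^{-\rho}.$$
Sum over the distances.

(ii) The function $\psi_\kappa(\delta)-\Sigma=h(\delta)-\ln2+\frac\rho\kappa e^{-\kappa\delta}$ decreases with $\kappa$ and equals $\psi_{\kappa_*}(\delta)$ at $\kappa_*$. So it is at most $-3e^{-\rho}$ in the range of (5). The same holds for $\delta<7e^{-\rho}$, because there $\psi_\kappa\le h(7e^{-\rho})$, while $\Sigma\ge\rho^{-2}$. By (2), the expected number of solutions within distance $0.495N$ is at most $(N+1)e^{N\Sigma-4\Delta}$. Apply Markov's inequality. ∎

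## 4. Proof of (b)–(e)

**Part (b).** By Lemma 1(i), w.h.p. $e^{N\Sigma-2\Delta}\le e^{-\Delta/2}|S_t|$. By Lemmas 3(ii) and 1(ii), almost all pairs of solutions are therefore more than $0.495N$ apart. So the average distance is at least $0.49N$.

This average equals $\sum_x2M_x(1-M_x)$. If a fraction $q$ of the marginals lies outside $[0.01,0.99]$, then $0.49\le0.02q+0.5(1-q)$, whence $q\le1/48$.

**Part (c).** Call a solution *good* if it has an $(e^{2-\rho},\beta)$-gap and at most $e^{N\Sigma-2\Delta}$ solutions lie within distance $0.495N$ of it. By Lemmas 2(i), 3(ii) and 1, w.h.p. at most $e^{-\Delta/2}|S_t|$ solutions are not good. In a good solution, every variable outside the set $U$ of (4) is $\beta N$-rigid, and $|U|<0.01N$.

Join two solutions if their distance is less than $\beta N$, and partition $S_t$ into connected components. Distinct components are at distance at least $\beta N$. A path starting at a good solution cannot cross its gap. So the component of a good solution lies within distance $e^{2-\rho}N$ of it, and has size at most $e^{N\Sigma-2\Delta}\le e^{-\Delta/2}|S_t|$. A component with no good solution also has size at most $e^{-\Delta/2}|S_t|$. Finally, $\Delta/2\ge\alpha N$.

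**Part (d) for $\kappa\ge1$.** By Lemmas 2(ii), 3(i) and 1, w.h.p. some solution has a $(7e^{-\rho},7e^{-\rho})$-gap and lies within distance $7e^{-\rho}N$ of every other solution. All solutions then agree with it outside the set $U$ of (4), and $|U|<7e^{-\rho}N$.

**Part (e) for $\kappa\ge1$.** A variable is forced unless $V_t$ frees it. Since $\kappa\le\ln\rho-10$ and $k>\rho$, we have $\rho(1-\theta)^{k-1}\ge\rho e^{-\kappa-1}\ge e^9$. By (3), the planted probability that at least $0.005N$ variables are unforced is at most
$$2^N\exp(-0.005e^9N+o(n))\le e^{-N}.$$
This is rare, so Lemma 1 applies.

**Parts (d) and (e) for $1/n\ll\kappa<1$.** Let $t_0=n-\lceil n/k\rceil\le t$. Let $A\subseteq V_{t_0}$ be the set of variables that are non-constant (respectively, unforced) at time $t_0$. We have just shown that w.h.p. $A$ has density at most $7e^{-\rho}$ (respectively, $0.005$) in $V_{t_0}$.

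By symmetry, $A$ is uniformly distributed given its size. So $|A\cap V_t|$ is then hypergeometric, with variance at most $N$. The variables of $V_t\setminus A$ are still constant (respectively, forced) at time $t$. Since $N\to\infty$ and $7<e^2$, Chebyshev's inequality finishes the proof. ∎

## 5. Proof of (a), and the lower bound on the diameter

Let $F$ be the set of variables in $V_t$ that support no clause. By (3) with $D=\emptyset$, in the planted model $|F|$ is binomial with mean $(e^{-\rho}+o(1))N$. By (1), $\Pr(|F|<e^{-\rho}N/2)\le\exp(-e^{-\rho}N/12+o(n))$. Hence, by (2),
$$\text{for }\kappa\ge30,\text{ it is rare that }|F|<e^{-\rho}N/2.\tag{6}$$

**Part (a).** In the planted model, condition on $F$, with $|F|\ge e^{-\rho}N/2$. The sets of clauses supported by different variables remain independent. The set $F$ frees its own elements. By (3), it fails to free a given $x\notin F$ with conditional probability at most
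$$\frac{\rho(1-|F|/n)^{k-1}}{1-e^{-\rho}}+o(1)\le2\rho\exp(-\kappa e^{-\rho}/4)\le2/\rho .$$
So the probability that it fails for at least $0.005N$ variables is at most $2^N(2/\rho)^{0.005N}\le e^{-N}$. By (6) and Lemma 1, w.h.p. $F$ frees at least $0.995N$ variables in almost all solutions.

The variable–clause incidence graph of $\Phi$ has $O(n)$ edges and, in expectation, $O(1)$ cycles of length at most $6$. So w.h.p. all but $o(n)$ variables lie on no such cycle and have degree at most $\ln n-1$. It suffices to show that such a variable $x$ is loose if $F$ frees it.

From each clause $b$ supported by $x$ choose $y_b\in F\setminus\{x\}$. Flip $x$ and all the $y_b$. The clauses supported by $x$ stay satisfied. Any other clause that becomes violated contains at least two flipped variables, since no $y_b$ supports a clause. It would therefore close a cycle of length $4$ or $6$ through $x$, which is impossible. ∎

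**The diameter.** Let $\kappa\ge30$. Flipping one variable of $F$ gives another solution. By (6) and Lemma 1, w.h.p. $S_t$ therefore spans at least $(1-o(1))|S_t|e^{-\rho}N/4$ edges of the cube.

Fix $\tau\in S_t$ and charge each edge to its endpoint farther from $\tau$. A solution at distance $d$ from $\tau$ is charged at most $d$ times. Hence
$$\operatorname{diam}S_t\ge(1-o(1))\,e^{-\rho}N/4>e^{2-\rho}n/k,$$
because $N=\kappa n/k$ and $30/4>e^2$. This justifies the correction in Section 1.

## 6. Belief Propagation: proof of (f)

BP maintains a message $\mu_{x\to a}\in[0,1]$, read as a probability that $x=1$, for each clause $a$ of $\Phi_t$ and each variable $x$ in $a$. Initially all messages equal $1/2$. Given the current messages, put
$$w_{b\to x}=\prod_{\substack{y\ne x\\ y\text{ positive in }b}}(1-\mu_{y\to b})\prod_{\substack{y\ne x\\ y\text{ negative in }b}}\mu_{y\to b},\qquad u_{b\to x}=\pm\ln\frac1{1-w_{b\to x}},$$
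where the sign is that of $x$ in $b$. Let $\Lambda(z)=1/(1+e^{-z})$. After $\omega$ iterations, the BP estimates and the next messages are
$$\mu_x(\Phi_t,\omega)=\Lambda\Big(\sum_{b\ni x}u_{b\to x}\Big),\qquad \mu'_{x\to a}=\Lambda\Big(\sum_{b\ni x,\ b\ne a}u_{b\to x}\Big).$$
A sum containing both $+\infty$ and $-\infty$ is read as $0$. These are the equations of [CP], written in log-odds form.

The idea is that the clauses containing $x$ positively, and those containing it negatively, each have total weight $w$ close to $\rho$. Their effects on $x$ therefore cancel.

### Boxes

Put $\varepsilon=e^{-\kappa/50}$ and $s=\varepsilon N$. The assumption $\kappa\ge100\ln\rho$ says that $\rho\le\varepsilon^{-1/2}$. As $1\le\kappa\le k$, we have $\varepsilon^2N\ge e^{-k/25}n/k\ge2\Delta$.

Write $|b|$ for the length of a clause after decimation. Call $b$ *long* if $|b|\ge\kappa/4$, and *short* otherwise. Put $c_b=0.51^{|b|/2-1}$. Since $0.51^{1/8}<e^{-0.084}$,
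$$|b|\,c_b\le\varepsilon^4\quad\text{for every long }b.\tag{7}$$

A *box* is a family of intervals $(I_y)_{y\in V_t}$ of the following kind. At most $2s$ of them equal $[0,1]$. Each of the others is nonempty and has the form $[j\varepsilon,(j+2)\varepsilon]\cap[0.49,0.51]$ with $j\in\mathbb Z$. There are at most $\varepsilon^{-N}$ boxes, and each has total length $\sum_y|I_y|\le4\varepsilon N$.

Given a box, let $\underline w_{b\to x}$ and $\overline w_{b\to x}$ be the minimum and maximum of $w_{b\to x}$ subject to $\mu_{y\to b}\in I_y$ for all $y$. Note that $\underline w_{b\to x}\le0.51^{|b|-1}\le c_b$. For a literal $l$ of $x$, define sums over the long clauses of $\Phi_t$ that contain $l$:
$$\underline W_l=\sum_{b\ni l,\ b\text{ long}}\underline w_{b\to x},\qquad \overline W_l=\sum_{b\ni l,\ b\text{ long}}\min(\overline w_{b\to x},c_b).$$
Call $l$ *exceptional* for the box if $\underline W_l<\rho-0.01$ or $\overline W_l>\rho+0.01$.

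**Lemma 4.** In the planted model, the following hold with probability $1-O(e^{-\varepsilon^2N})$.

**(P1)** The short clauses have total length at most $s/20$.

**(P2)** Every box has at most $s/20$ exceptional literals.

**(P3)** For every $Q\subseteq V_t$ with $|Q|\le3s$, the long clauses with all their variables in $Q$ have total length at most $|Q|+s/10$.

*Proof.* Call a $k$-clause a *candidate* if its literals on $x_1,\dots,x_t$ are all negative. These are the clauses that survive decimation, and we disregard their assigned literals. Each candidate that is not all-negative is present independently with probability $p$.

Give every literal $l'$ on $V_t$ a weight $z_{l'}\in[0,1]$. For any literal $l$ on $V_t$,
$$p\sum_{\text{candidates }b\ni l}\ \prod_{l'\in b\setminus\{l\}}z_{l'}=\rho\Big(1+\frac1n\sum_{y\in V_t}(z_y+z_{\bar y}-1)\Big)^{k-1}+o(1).\tag{8}$$
To see this, choose the other $k-1$ variables in order. An assigned variable contributes $1$, a variable $y\in V_t$ contributes $z_y+z_{\bar y}$, and repetitions cause an error of $O(1/n)$.

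*(P1).* Take all weights equal to $1/8$ in (8). This gives
$$p\cdot\#\{\text{short candidates containing }l\}\le8^{\kappa/4}\rho(1-3\theta/4)^{k-1}+o(1)\le3\rho e^{-0.23\kappa}\le\varepsilon^2.\tag{9}$$
So the total length of the short clauses has mean at most $2\varepsilon s$. By (1) with $\xi=\kappa$ and $v=s/25$, (P1) fails with probability at most $2e^{-s/(100\kappa)}\le2e^{-\varepsilon^2N}$.

*(P2).* Fix a box. Give each literal the largest probability of being false that the box allows. Then $z_y+z_{\bar y}-1=|I_y|$. With the smallest probabilities instead, this quantity is $-|I_y|$. By (8), both $p\sum_b\overline w_{b\to x}$ and $p\sum_b\underline w_{b\to x}$, summed over all candidates containing $l$, are within $5\rho\kappa\varepsilon$ of $\rho$.

In the second sum, the short candidates contribute at most $\varepsilon^2$ by (9). The long all-negative candidates contribute at most $(\rho+o(1))\varepsilon^4$ by (7). Consequently
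$$\rho-0.005\le\mathbb E\underline W_l\le\mathbb E\overline W_l\le\rho+0.005 .$$

If (P2) fails for this box, then for some set $L$ of at least $s/40$ literals, one of $\sum_{l\in L}\underline W_l$ and $\sum_{l\in L}\overline W_l$ deviates from its mean by at least $0.005|L|$. The clauses contribute independently to these sums, each at most $\varepsilon^4$ by (7). By (1), such a deviation has probability at most
$$2\exp\big(-c\,s/(\rho\varepsilon^4)\big)\le e^{-N/\varepsilon^2},$$
where $c>0$ is an absolute constant. There are at most $2(4/\varepsilon)^N$ choices of the box, the set $L$ and the sum. So (P2) fails with probability at most $e^{-N}$.

*(P3).* Let $Y_Q$ be the total length in question, and let $z=\varepsilon^{-0.99}$. Using $\binom{|Q|}j\le(3\varepsilon)^j\binom Nj$ and $6\varepsilon z\le1/e$, we get
$$\ln\mathbb Ez^{Y_Q}\le p\sum_{j\ge\kappa/4}(2z)^j\binom{|Q|}j\binom t{k-j}\le e^{-\kappa/4}\,p\binom nk\le s .$$
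By Markov's inequality and $|Q|\le3s$,
$$\Pr(Y_Q>|Q|+s/10)\le e^s\varepsilon^{0.99|Q|+0.099s}\le e^s\varepsilon^{|Q|+0.069s}.$$
Since $\sum_Q\varepsilon^{|Q|}\le(1+\varepsilon)^N\le e^s$, (P3) fails with probability at most $(e^2\varepsilon^{0.069})^s\le e^{-s}$. ∎

### The induction

We show that (P1)–(P3) imply the conclusion of (f) deterministically. Failure of that conclusion is then rare, and Lemma 1 completes the proof.

Call a message *biased* if it lies outside $[0.49,0.51]$. Call a long clause *heavy* if at least half of its incoming messages are biased, and *light* otherwise.

**Claim.** At every iteration, some box satisfies $\mu_{y\to b}\in I_y$ for all messages, and the heavy clauses have total length at most $s$.

This is clear initially. Suppose it holds for the current messages, and let $H$ be the set of heavy clauses. Let $T$ be the set of variables that lie in a short clause or have a literal that is exceptional for the current box. By (P1) and (P2), $|T|\le s/10$.

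*Step 1: the light clauses cancel.* If $b$ is light, more than $|b|/2-1$ factors of $w_{b\to x}$ are at most $0.51$, so $w_{b\to x}\le c_b$. If $b$ is heavy, it contains a variable $y\ne x$ with $I_y=[0,1]$, so $\underline w_{b\to x}=0$. Hence, for both literals $l$ of a variable $x\notin T$,
$$\rho-0.01\le\underline W_l\le\sum_{b\ni l,\ b\text{ light}}w_{b\to x}\le\overline W_l\le\rho+0.01 .$$
For $0\le w\le1/2$ we have $w\le-\ln(1-w)\le w+w^2$. By (7), each light clause therefore has $|u_{b\to x}|\le2\varepsilon^4$, and
$$\Big|\sum_{b\ni x,\ b\text{ light}}u_{b\to x}\Big|\le0.02+2(\rho+1)\varepsilon^4\le0.03\qquad(x\notin T).$$
Since $\Lambda(0)=1/2$ and $\Lambda$ is $\frac14$-Lipschitz, we obtain two consequences.

**(A)** If $x\notin T$ lies in no clause of $H\setminus\{a\}$, then $\mu'_{x\to a}$ is unbiased.

**(B)** If $x\notin T$ lies in no clause of $H$, then its current BP estimate is in $[0.49,0.51]$. Its new messages are unbiased and within $\varepsilon^4$ of one another.

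Statement (B) applies to all but $s/10+s\le2s$ variables. So the new messages again lie in a box.

*Step 2: the heavy clauses stay few.* Suppose the clauses that are heavy for the new messages have total length greater than $s$. Choose a subfamily $H'$ of them with total length in $(s,s+k]$. Then more than $s/2$ biased new messages enter $H'$.

Let $Q$ be the set of variables in $H\cup H'$, so that $|Q|\le 2s+k\le3s$. Let $d_x$ be the number of clauses of $H\cup H'$ containing $x$. By (P3),
$$\sum_{x\in Q}(d_x-1)\le s/10 .$$
By (A), if $a\in H'$ and $\mu'_{x\to a}$ is biased, then $x\in T$ or $d_x\ge2$. The number of such messages is thus at most
$$|T|+\sum_{x:\,d_x\ge2}d_x\le\frac s{10}+\frac{2s}{10}<\frac s2 .$$
This contradiction proves the Claim.

By (B), at every iteration all but $2s\le0.01N$ of the BP estimates lie in $[0.49,0.51]$. This proves (f) and completes the proof of the Theorem. ∎
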